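\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Cb}{C_b^\infty}
\newcommand{\Hu}{H^{u,\mathrm{dR}}}
\newcommand{\HP}{H\!P_{\mathrm{cont}}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\LIM}{LIM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
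\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\begin{document}

\title{The local index theorem for uniformly elliptic operators via Bott projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Engel's local index theorem for elliptic uniform pseudodifferential operators on manifolds of bounded geometry.

Both sides of the formula are tested against one family of Bott projections supported in small balls. This reduces the theorem to the index of a family of operators on Euclidean balls over a compact parameter space.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the following theorem of Engel.

\begin{thm*}[{\cite[Theorem 4.3 and Remark 4.5]{En18}}]
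For a symmetric, elliptic uniform pseudodifferential operator $P$ of positive order over an oriented manifold $M$ of bounded geometry without boundary, Poincar\'e duality sends $\ind(P)\in H^*_{b,\mathrm{dR}}(M)$ to $(\alpha_*\circ\ch^*)([P])\in\Hu_*(M)$.
\end{thm*}

The form $\ind(P)$ is the Atiyah--Singer integrand, and $[P]$ is the class of $P$ in \v{S}pakula's uniform $K$-homology \cite{Sp}. The character $\ch^*$ takes values in the periodic cyclic cohomology of $W^{\infty,1}(M)$. The symbol $\alpha_*$ stands for the inverse of the map $\beta$ which turns a closed uniform current into a cyclic cocycle. The group $\Hu_*(M)$ is usually not Hausdorff, so the formula cannot be checked on compactly supported classes. One has to produce bounded primitives.

We prove the theorem in the following form, which includes the fact that the character is well defined on $K$-homology classes.

\begin{thmintro}\label{thmA}
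Let $M$ be a manifold of bounded geometry without boundary. There are a left inverse $\tilde\alpha\colon\HP^*(W^{\infty,1}(M))\to\Hu_*(M)$ of $\beta$ and a homomorphism $\Ch\colon K^u_*(M)\to\Hu_*(M)$ with the following properties.
\begin{enumerate}
\item $\Ch[T]=\tilde\alpha(\ch T)$ for every involutive, uniformly finitely summable module $T$.
\item If $P$ is a symmetric, elliptic uniform pseudodifferential operator of positive order, then $[P]$ has such a representative, and $\Ch[P]$ is the class of the index current \eqref{eq:current}. For oriented $M$ this current is the Poincar\'e dual of $\ind(P)$.
\end{enumerate}
\end{thmintro}

A left inverse of a bijection is its inverse, so $\tilde\alpha=\alpha_*$ and Theorem~\ref{thmA} gives Engel's theorem. The bijectivity of $\beta$ \cite[Theorem 3.8]{En18} is what gives the symbol $\alpha_*$ a meaning. The proof of Theorem~\ref{thmA} uses neither this nor any other result of \cite{En18}. We do use the bijectivity when we deduce Engel's extension of Roe's index theorem \cite{Roe}:

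\begin{corintro}\label{corB}
Let $M$ be oriented, with F{\o}lner sequence $(M_j)_j$. Let $\LIM$ be the limit along a free ultrafilter and $\theta$ the associated trace on the uniform Roe algebra. For $P$ as above and $u\in K_u^*(M)$ of the same parity,
\[\theta\big(\mu_u(u\cap[P])\big)=\LIM_j\frac1{\vol M_j}\int_{M_j}\ch(u)\wedge\ind(P).\]
\end{corintro}

The only earlier proof we know is the one in \cite{En15,En18}. It reduces $P$ to twisted Dirac operators by means of Poincar\'e duality for uniform $K$-homology \cite{En19} and a uniform Thom isomorphism, each proved by a Mayer--Vietoris induction. For Dirac operators it carries the heat kernel computation of Connes and Moscovici \cite{CM} over to bounded geometry, and then compares the heat kernel cocycle with $\ch^*$.

Our proof needs none of these steps, and it does not distinguish cases by the dimension or by spin$^c$ structures. We write down one family $e$ of Bott projections on $M$, parametrized by a sphere bundle $Y\to M$, and pair it with cyclic cocycles to get bounded forms on $Y$. Then we show three things.
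\begin{itemize}
\item The pairing with $e$ recovers the class of a current (Proposition~\ref{prop:detect}).
\item The pairing with $\ch T$ is the Chern character of the index of $T$ twisted by $e$ (Proposition~\ref{prop:connes}).
\item For $P$, this twisted family lives on Euclidean balls and, after a homotopy, extends to a compactification of $Y$. There its index is classical, and compactness supplies the bounds (Proposition~\ref{prop:family}).
\end{itemize}
The one index theorem we quote for this says that the index of a family on balls inverts the Thom isomorphism.

The ingredients have well-known sources. The family $e$ is a form of the diagonal class in Kasparov's duality \cite{Kas}, and its use follows Atiyah's treatment of Bott periodicity \cite{At}. Proposition~\ref{prop:detect} is a variant of de Rham's regularization of currents. Proposition~\ref{prop:connes} is Connes' index formula \cite{Co85} with parameters and bounds; compare Nistor's bivariant character \cite{Ni}. For a different local description of the character, without uniform estimates, see Moscovici--Wu \cite{MW} and Engel--Ludewig \cite[Section 4.2]{EL}.

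\section{Review of the needed notions}

This section fixes conventions for currents, Fredholm modules and pseudodifferential operators. Its only result is Lemma~\ref{lem:order0}, which replaces $P$ by an operator of order zero.

\subsection{Bounded geometry and uniform currents}

Let $m=\dim M$ and fix $r>0$ such that $10r$ is less than the injectivity radius. We call a smooth object \emph{bounded} if all its covariant derivatives, including the zeroth, are bounded. For a manifold $Y$ of bounded geometry we write $\Cb(Y;F)$ and $\Omega_b^*(Y;F)$ for the bounded functions and forms with values in a Fr\'echet space $F$, and $H_b^*(Y)$ for the cohomology of $\Omega_b^*(Y;\IC)$. Fibre integrals, currents and traces act on the right-hand factor of a product.

Fix a uniformly discrete set $\Gamma\subset M$ and a bounded family of real functions $\varphi_\gamma$ supported in $B_{r/2}(\gamma)$ with $\sum_\gamma\varphi_\gamma^2=1$; see \cite{Sh}. Colour $\Gamma$ with finitely many colours so that balls of the same colour are disjoint. If $v$ is a vector in a bundle of bounded geometry, let $v^\gamma$ be its coordinates in a synchronous frame at $\gamma$, and form the sum $\sum\varphi_\gamma v^\gamma$ for each colour. This is a bounded isometric embedding into a trivial bundle. We regard $TM$ and all coefficient bundles as embedded in this way.

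Let $W$ be the Fr\'echet space of forms on $M$ all of whose derivatives are integrable, and $A=W^{\infty,1}(M)$ its part of degree zero. The Sobolev inequality on balls gives, for every $L$ and $j$,
\begin{equation}\label{eq:sobolev}
\sum_{\gamma\in\Gamma}\|\omega\|_{C^j(B_L(\gamma))}\le \mathrm{const}\cdot\|\omega\|_{W^{j+m+1,1}}.
\end{equation}
A \emph{uniform current} is a continuous functional on $W$. The homology of these currents is $\Hu_*(M)$, which we grade by parity.

A continuous cyclic cocycle $\tau$ on a Fr\'echet algebra $\cA$ is the same as a closed graded trace $\hat\tau$ on the universal forms $(\Omega\cA,\delta)$, where $\Omega^n\cA=\cA^+\hat\otimes\cA^{\hat\otimes n}$ and $\hat\tau(1)=0$; see \cite{Co85}. The periodicity operator $S$ is the cup product with the $2$-cocycle on $\IC$ whose value at $(1,1,1)$ is $-2\pi i$. The map $\beta\colon\Hu_*(M)\to\HP^*(A)$ is given on closed currents by
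\[\beta(C)(f_0,\dots,f_n)=C(f_0\,df_1\wedge\dots\wedge df_n).\]

\subsection{Uniform Fredholm modules}

Let $\Lip_L$ be the set of $L$-Lipschitz functions of sup-norm at most $1$ whose support has diameter at most $L$. A set of operators is \emph{uniformly approximable} if for each $\varepsilon>0$ its members are $\varepsilon$-close to operators of uniformly bounded rank. A \emph{uniform Fredholm module} is a representation of $C_0(M)$ on a Hilbert space $H$ together with an operator $T$ such that $[T,f]$, $f(T^2-1)$ and $f(T-T^*)$ are uniformly approximable for $f$ in each $\Lip_L$. In the graded case the functions are even and $T$ is odd.

Unitary equivalence classes of graded, respectively ungraded, modules generate $K_0^u(M)$, respectively $K_1^u(M)$. The relations are direct sums and norm continuous homotopies of $T$. Multigraded modules and operators reduce to these two cases by formal periodicity \cite[Chapter 8]{HR}, and this is how both sides of the theorem are defined for them.

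We say \emph{summable} for ``involutive and uniformly finitely summable''. Thus $T=T^*=T^{-1}$, and for some $p$ the commutators $[T,f]$ are bounded in the Schatten class $\cL^p$ on each $\Lip_L$. By \eqref{eq:sobolev} the map $f\mapsto[T,f]$ is then continuous from $A$ to $\cL^p$. Put $T_+=(1+T)/2$. For $2k>p$ the character $\ch T$ is represented in the graded and the ungraded case by\footnote{The first cocycle is the one in \cite{En18}, and it determines our sign for $S$. The second is printed there with an extra factor $2^{k+1}$, which has to be dropped for the cocycles to be compatible with $S$.}
\begin{align}
&(2\pi i)^k\,k!\,\Str\big(f_0[T,f_1]\cdots[T,f_{2k}]\big),\label{eq:even}\\
&(2\pi i)^{k+1}\tfrac{(2k+1)!}{k!}\Tr\big(f_0[T_+,f_1]\cdots[T_+,f_{2k+1}]\big).\label{eq:odd}
\end{align}

An ungraded module gives a loop of graded ones on $H\oplus H$:
\begin{equation}\label{eq:loop}
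T_\zeta=\begin{pmatrix}0&U_{\bar\zeta}\\U_\zeta&0\end{pmatrix},\qquad U_\zeta=1+(\zeta-1)T_+,\qquad\zeta=e^{it}\in S^1.
\end{equation}
If $T$ is summable, so is $T_\zeta$. We will handle the ungraded case by treating $\zeta$ as one more parameter and integrating over it.

\subsection{Uniform pseudodifferential operators}

Let $S^j$ denote the symbols of type $(1,0)$ and order $j$ whose estimates hold uniformly in normal coordinates. Let $\Psi^j$ denote the corresponding operators, plus those that are bounded between all Sobolev spaces. Elements of $\Psi^j$ map $H^s$ to $H^{s-j}$.

Quantizing in the charts gives a linear map $\Op(b)=\sum_\gamma\varphi_\gamma\Op_\gamma(b)\varphi_\gamma$ with $\Op(1)=1$ and propagation at most $r$. It respects products and adjoints up to terms one order lower, with bounds depending only on symbol seminorms. These are the standard facts of the local calculus; see \cite{Ko,Sh}.

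Let $P\in\Psi^\ell$, $\ell\ge1$, be symmetric and elliptic on a bundle $E$, with Hermitian principal symbol $\sigma$. Choose a large $\Lambda$ and a Hermitian symbol $a\in S^0$, odd in the graded case, with $a=\sigma|\sigma|^{-1}$ for $|\xi|\ge\Lambda/2$.

In the graded case the symbol class is $\sigma_P=[E^+,E^-;a]$ on $T^*M$. In the ungraded case we use its suspended form $\sigma_P=[E,E;1+(\zeta-1)a_+]$ on $S^1\times T^*M$, where $a_+=(1+a)/2$. In both cases $\ch\sigma_P$ is represented by a bounded form supported in $|\xi|\le\Lambda$. The \emph{index current} is
\begin{equation}\label{eq:current}
C_P(\omega)=(-1)^m\int\omega\wedge\ch\sigma_P\wedge\Td(TM\otimes\IC).
\end{equation}
The integral is over $T^*M$ with its almost complex orientation, respectively over $S^1\times T^*M$. For oriented $M$, integration over the fibres gives $C_P(\omega)=\int_M\omega\wedge\ind(P)$; see \cite[\S2]{AS3}. In the ungraded case this fixes the sign convention for odd classes.

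The class $[P]$ is that of $\chi(P)$ on $L^2(E)$, for any normalizing function $\chi$. We take $\chi=\frac2\pi\arctan$. The next lemma is Seeley's resolvent argument \cite{Se}.

\begin{lem}\label{lem:order0}
The operator $\chi(P)-\Op(a)$ is bounded from $L^2$ to $H^{1/2}$. We have $[P]=[\Op(a)]$, and this class has a summable representative.
\end{lem}

\begin{proof}
For real $|\mu|\ge1$ put $b_\mu=(\sigma+i\mu)^{-1}$. A derivative of $b_\mu$ of order $j$ in $\xi$ and any order in the base is $O\big((|\mu|+\langle\xi\rangle^\ell)^{-1}\langle\xi\rangle^{-j}\big)$. So $|\mu|^{1/\ell}b_\mu$ is bounded in $S^{1-\ell}$, and
\[(P+i\mu)\Op(b_\mu)=1+Z_\mu,\qquad Z_\mu=P\Op(b_\mu)-\Op(\sigma b_\mu),\qquad\|Z_\mu\|=O(|\mu|^{-1/\ell}).\]
In particular $P$ is self-adjoint with domain $H^\ell$. By interpolation $(P+i\mu)^{-1}\colon L^2\to H^{1/2}$ has norm $O(|\mu|^{-1+1/(2\ell)})$. Hence the norm of
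\[\Op(b_\mu)-(P+i\mu)^{-1}=(P+i\mu)^{-1}Z_\mu\colon L^2\to H^{1/2}\]
is integrable in $\mu$. The first claim follows, because $\chi(s)=\frac1\pi\int_1^\infty\big((s+i\mu)^{-1}+(s-i\mu)^{-1}\big)d\mu$ and $\chi(\sigma)-a\in S^{-1}$.

A bounded operator $L^2\to H^{1/2}$, cut off to a ball, has singular values $O(j^{-1/(2m)})$, uniformly in the centre. With $T=\chi(P)$ this applies to $T-\Op(a)$, to its adjoint, and to $(1-T^2)^{1/2}$. Smoothing $f\in\Lip_L$ at scale $\varepsilon$ shows that $[\Op(a),f]$ has singular values $O(\varepsilon+\varepsilon^{-c}j^{-1/m})$ for a fixed $c$, so these also decay like a power of $j$. Thus the segment from $T$ to $\Op(a)$ is a homotopy of uniform modules, and
\[\begin{pmatrix}T&(1-T^2)^{1/2}\\(1-T^2)^{1/2}&-T\end{pmatrix}\quad\text{on }H\oplus H^{\mathrm{op}},\]
with the zero representation on the second summand, is a summable representative.
\end{proof}

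\section{Families of projections and Chern characters}

Section~\ref{sec:pairing} pairs cyclic cocycles with families of projections. In Section~\ref{sec:bott} we construct the Bott family and the map $\tilde\alpha$, and in Section~\ref{sec:index} the map $\Ch$.

\subsection{Pairing cocycles with families}\label{sec:pairing}

Let $Y$ have bounded geometry and let $\tau$ be a cyclic cocycle on a Fr\'echet algebra $\cA$. The algebra $\Omega_b^*(Y;\Omega\cA)$ has the differential $\bd=d+\delta$, and $\hat\tau$ is a graded trace on it with values in $\Omega_b^*(Y)$ and with $\hat\tau\bd=d\hat\tau$. For an idempotent matrix $e$ over $\Cb(Y;\cA^+)$ put
\[\langle e,\tau\rangle=\hat\tau\tr\Big(e\exp\big(\tfrac{i}{2\pi}\,\bd e\,\bd e\big)\Big).\]
By Chern--Weil theory for differential graded algebras \cite[Chapter I]{Ka}, this form is closed and defines a homomorphism
\[\langle-,\tau\rangle\colon K_0(\Cb(Y;\cA))\to H_b^*(Y).\]
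It is natural in $\cA$ and can be computed in any cycle with character $\tau$. The following proof is Connes' argument for the case where $Y$ is a point \cite{Co85}.

\begin{lem}\label{lem:pairing}
This homomorphism depends only on the class of $\tau$ in $\HP^*(\cA)$.
\end{lem}

\begin{proof}
Extend cochains by zero to $\cA^+$. By naturality we may then assume that $e$ has entries in $\Cb(Y;\cA)$.

The cocycle $S\tau$ is the character of the cycle $\Omega\cA\otimes\Omega\IC$, in which $e$ becomes $e\otimes\varepsilon$, where $\varepsilon$ is the unit of $\IC$. The curvature of $e\otimes\varepsilon$ is the sum of the two commuting curvatures. So the exponential factors, and $\langle e,S\tau\rangle=\frac{i}{2\pi}(-2\pi i)\langle e,\tau\rangle=\langle e,\tau\rangle$.

Now let $\tau=b\psi$ with $\psi$ cyclic. The corner embedding $j\colon\cA\to\mathfrak B(\ell^2)\hat\otimes\cA$, $f\mapsto e_{11}\otimes f$, has a continuous linear left inverse. Hence $\psi=j^*\psi'$ for a cyclic cochain $\psi'$, and $\langle e,\tau\rangle=\langle je,b\psi'\rangle$. But $[je]=[1\otimes e]-[(1-e_{11})\otimes e]=0$, because the shift makes the last two idempotents equivalent.
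\end{proof}

\subsection{The Bott family}\label{sec:bott}

Write $TM\oplus\nu=M\times\IR^N$ with $N>m$ even. Let $\pi\colon Y\to M$ be the sphere bundle obtained by adding a point at infinity to each fibre of $\nu$. It is an $N$-manifold of bounded geometry, oriented by $TM\oplus\nu=\IR^N$.

Choose a Bott projection, that is, a smooth projection-valued function $e_0$ on $\IR^N$ which equals a constant $e_\infty$ outside a compact subset of $B_r(0)$ and has $\int_{\IR^N}\ch(e_0)=1$. For $y=(x,w)\in\nu$ and $z\in B_r(x)$ put
\[e(y)(z)=e_0\big(w-\exp_x^{-1}z\big),\]
and put $e(y)(z)=e_\infty$ in all other cases. Since $w\perp T_xM$, this is a projection over $\Cb(Y;A^+)$. Let
\[\Theta=\ch(e)-\operatorname{rank}e_\infty\]
be its reduced Chern form on $Y\times M$. It is closed, bounded, and supported where $d(\pi y,z)<r$. Computing in the de Rham cycle gives $\langle e,\beta C\rangle=C(\Theta)$ for every closed uniform current $C$.

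Define $\pi_\flat\colon H_b^*(Y)\to\Hu_*(M)$ by $(\pi_\flat\eta)(\omega)=\int_Y\pi^*\omega\wedge\eta$, and put
\[\tilde\alpha(\tau)=\pi_\flat\langle e,\tau\rangle.\]
By Lemma~\ref{lem:pairing} this is defined on $\HP^*(A)$.

\begin{prop}\label{prop:detect}
We have $\tilde\alpha\circ\beta=\mathrm{id}$.
\end{prop}

\begin{proof}
For fixed $z$, the map $(x,w)\mapsto w-\exp_x^{-1}z$ is proper from $\{d(x,z)^2+|w|^2<r^2\}$ to $B_r(0)$. Its only zero is $(z,0)$, and there its differential is the identity. So it has degree one. As $\Theta$ is pulled back from $\IR^N$, it has no component of degree above $N$. Therefore $\int_Y\Theta$ is the constant function $1$ on $M$.

Near the support of $\Theta$ the maps $(y,z)\mapsto\pi y$ and $(y,z)\mapsto z$ are homotopic along short geodesics. If $K$ is the corresponding homotopy operator and $K'\omega=\int_YK\omega\wedge\Theta$, then
\[\int_Y\pi^*\omega\wedge\Theta=\omega+dK'\omega+K'd\omega.\]
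The derivatives of $K'\omega$ at $z$ are controlled by those of $\omega$ on $B_r(z)$. So $K'$ is continuous on $W$ by \eqref{eq:sobolev}. Applying a closed current $C$ gives $\pi_\flat(C(\Theta))=C+(C\circ K')\circ d$, and the last term is a boundary.
\end{proof}

\subsection{Twisting a module by the Bott family}\label{sec:index}

Let $\cM$ be the $C^*$-algebra of bounded, uniformly norm continuous maps $Y\to\mathfrak B(H)$, and $\cJ$ the ideal of those with uniformly approximable range. We suppress matrix sizes.

For $1\le p<\infty$ the algebra $\Cb(Y;\cL^p)$ lies in $\cJ$. It is dense, as one sees by gluing finite rank approximations with a bounded partition of unity of small mesh. It is closed under holomorphic functional calculus, because $(1+k)^{-1}-1=-k(1+k)^{-1}$. The density theorem \cite[Chapter III, Appendix C]{Co94} therefore gives
\begin{equation}\label{eq:density}
K_0(\Cb(Y;\cL^1))\cong K_0(\Cb(Y;\cL^p))\cong K_0(\cJ).
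\end{equation}
So we have a Chern character $\ch=\langle-,\Tr\rangle\colon K_0(\cJ)\to H_b^*(Y)$. On a smooth family of finite rank projections it is the usual Chern--Weil form.

Let $H$ be graded, let $\Pi=\Pi^+\oplus\Pi^-\in\cM$ be an even projection, and let $G=\Pi G\Pi$ be odd with $G^2-\Pi\in\cJ$. Write $G_\pm=G\Pi^\pm$ and $R_\pm=\Pi^\pm-G_\mp G_\pm$. The index $\Ind G\in K_0(\cJ)$ of $G_+$ is the difference class $[q]-[\Pi^-]$ of the standard idempotent
\begin{equation}\label{eq:q}
q=\begin{pmatrix}R_+^2&R_+(\Pi^++R_+)G_-\\R_-G_+&\Pi^--R_-^2\end{pmatrix}.
\end{equation}
It is constant along any deformation for which $q-\Pi^-$ is a continuous path in $\cJ$.

Let $h(y)(z)$ be a smooth function of $d(\pi y,z)$ which increases from $0$ on $[0,r]$ to $\pi/2$ on $[2r,\infty)$. Put $\phi=\cos h$ and $\psi=\sin h$. For a graded uniform module $T$ define, on $H\oplus H^{\mathrm{op}}$,
\begin{equation}\label{eq:G}
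\Pi=\begin{pmatrix}e&0\\0&e_\infty\end{pmatrix},\qquad G(T)=\Pi\begin{pmatrix}\phi T&\psi\\\psi&-\phi T\end{pmatrix}\Pi.
\end{equation}
The families $[T,e]$, $[T,\phi]$, $[T,\psi]$ and $\phi(T^2-1)$ lie in $\cJ$, by the definition of a uniform module. Also $\psi e=\psi e_\infty$. So modulo $\cJ$ the middle matrix is an involution commuting with $\Pi$, and $G(T)^2-\Pi\in\cJ$. Put
\[I(T)=\ch\Ind G(T),\qquad\text{respectively}\qquad I(T)=\int_{S^1}\ch\Ind G(T_\zeta)\]
for ungraded $T$, where the second index is taken over $Y\times S^1$. This is additive and invariant under unitary equivalence and homotopy. It thus defines a homomorphism $I\colon K_*^u(M)\to H_b^*(Y)$, and we set $\Ch=\pi_\flat\circ I$.

\begin{prop}\label{prop:connes}
If $T$ is summable, then $I(T)=\langle e,\ch T\rangle$.
\end{prop}

\begin{proof}
Let $T$ be graded. Since $T^2=1$, we may deform $h$ linearly to $0$ in \eqref{eq:G}. This leaves $eTe$ plus an invertible summand.

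Identify $H^-$ with $H^+$ by means of $T$. Then $A$ maps to the Banach algebra
\[\cB=\{(b^+,b^-)\in\mathfrak B(H^+)^2: b^+-b^-\in\cL^p\},\]
and formula \eqref{eq:even} defines a cocycle $\tau$ on $\cB$. The projection $e$ becomes a pair $(e^+,e^-)$, and the index of $eTe$ is the difference class $[e^+]-[e^-]\in K_0(\cJ)$. It suffices to prove
\begin{equation}\label{eq:pair}
\ch\big([e^+]-[e^-]\big)=\langle(e^+,e^-),\tau\rangle
\end{equation}
for every idempotent $(e^+,e^-)$ over $\Cb(Y;\cB)$.

Both sides are homomorphisms on $K_0(\Cb(Y;\cB))$. The extension $0\to\cL^p\oplus0\to\cB\to\mathfrak B(H^+)\to0$ is split by the diagonal. By \eqref{eq:density} this group is therefore generated by diagonal classes and by classes coming from $\Cb(Y;\cL^1\oplus0)$. On diagonal classes both sides vanish. On $\cL^1\oplus0$ we have
\[\tau(b_0,\dots,b_{2k})=(-2\pi i)^k\,k!\Tr(b_0\cdots b_{2k})=(S^k\Tr)(b_0,\dots,b_{2k}),\]
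so the two sides agree by Lemma~\ref{lem:pairing}.

Now let $T$ be ungraded. The loop \eqref{eq:loop} gives the homomorphism $f\mapsto(f,U_\zeta^*fU_\zeta)$ from $A$ to $C^\infty(S^1;\cB)$. By \eqref{eq:pair} over $Y\times S^1$ we have $I(T)=\langle e,\tau'\rangle$, where $\tau'$ is the character of the cycle $\big(\Omega^*(S^1;\Omega\cB),\int_{S^1}\hat\tau\big)$ over $A$. After conjugation by $1\oplus U_\zeta$, the differential of $f$ in this cycle is represented by
\[(c+dt\,c')\otimes[T_+,f],\qquad c=\begin{pmatrix}0&\bar\zeta-1\\\zeta-1&0\end{pmatrix},\quad c'=\begin{pmatrix}0&0\\0&-i\end{pmatrix}.\]
Here $dt$ anticommutes with $c$, and $c^2=|\zeta-1|^2$. Hence
\[\int_{S^1}\Str\big((c+dt\,c')^{2k+1}\big)=(2k+1)\,i\int_0^{2\pi}|\zeta-1|^{2k}dt=2\pi i\,(2k+1)\binom{2k}{k}.\]
Multiplying by $(2\pi i)^kk!$ shows that $\tau'$ is the cocycle \eqref{eq:odd}.
\end{proof}

\section{Index theorems}

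In Section~\ref{sec:local} we compute $I(P)$ and prove Theorem~\ref{thmA}. Section~\ref{sec:amenable} derives Corollary~\ref{corB} from it.

\subsection{The local index formula}\label{sec:local}

We use the following classical fact.

\begin{thm}[Atiyah--Singer]\label{thm:AS}
Let $V$ be a Euclidean vector bundle over a compact Hausdorff space $X$, and $BV$ a bundle of open balls in it. Let $G$ be a continuous family of classical elliptic operators of order zero on the fibres of $BV$ which is a bundle isomorphism outside a compact set. Then
\[[\sigma(G)]=\ind(G)\cdot\lambda_V\quad\text{in }K^0(T^*BV)\cong K^0(V\otimes\IC),\]
where $T^*BV$ is the fibrewise cotangent bundle and $\lambda_V$ is the Thom class.
\end{thm}

This is \cite[Theorem 3.1]{AS4} for the sphere bundle $S(V\oplus\IR)$, with $G$ extended by the identity. It is the elementary case of that theorem: both sides are $K^0(X)$-linear, so by the Thom isomorphism it amounts to the normalization axiom (B2) of \cite{AS1}.

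\begin{prop}\label{prop:family}
We have $I(P)=C_P(\Theta)$ in $H_b^*(Y)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:order0} we have to compute $\ch\Ind G(\Op(a))$. We treat the graded case. In the ungraded case $\Op(a)_\zeta=\Op(a_\zeta)$, and the same proof applies over $Y\times S^1$, followed by integration over $S^1$.

\emph{Step 1: passing to homogeneous symbols.} Let $G=\Pi G\Pi$ be odd and depend on $y\in Y$ and $s\in[0,1]$. Suppose that
\begin{itemize}
\item $G$ differs from $G(0)$, the operator \eqref{eq:G} for $T=0$, by an operator supported in $B_{3r}(\pi y)$;
\item $G$ is bounded in $\Psi^0$, its first derivatives in $y$ and $s$ are bounded in $\Psi^1$, and $G^2-\Pi$ is bounded in $\Psi^{-1}$.
\end{itemize}
Every entry of $q-\Pi^-$ in \eqref{eq:q} contains a factor $R_\pm$. So $q-\Pi^-$ is supported in $B_{3r}(\pi y)$ and bounded in $\Psi^{-1}$, hence uniformly approximable by Rellich's lemma. It is bounded as an operator $H^{-1}\to L^2$ and Lipschitz in $(y,s)$ as an operator $H^1\to L^2$. By interpolation it is uniformly norm continuous on $L^2$. Thus $\Ind G$ is defined and independent of $s$.

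We apply this twice. First, in the manner of \cite[Section 19.2]{Ho}, deform $a$ through
\[a_s(z,\xi)=a\big(z,(1+|\xi|^2/\Lambda^2)^{-s/2}\xi\big).\]
By the chain rule $a_s$ is bounded in $S^0$ and $\partial_sa_s$ in $S^1$, and $a_s^2=1$ for $|\xi|\ge\Lambda$. Modulo $S^{-1}$ the symbol $a_1$ equals a symbol $a^h$ with $a^h(z,\xi)=a(z,\Lambda\xi/|\xi|)$ for $|\xi|\ge\Lambda$.

Second, deform $\phi\Op(a_1)$ linearly to $\phi\Op_y(a^h)\phi'$. Here $\Op_y$ is Euclidean quantization in the normal coordinates at $\pi y$, compressed to $E$, and $\phi'$ is a radial cut-off supported in $B_{3r}(\pi y)$ with $\phi\phi'=\phi$. We regard sections as half-densities, so that these coordinates act unitarily. The two operators differ by a family bounded in $\Psi^{-1}$, and differentiating the coordinates in $y$ raises the order by at most one. Call the resulting family $G$.

\emph{Step 2: compactifying the parameter space.} Let $X$ be the spectrum of the algebra $C_u(Y)$ of bounded, uniformly continuous functions. Every uniformly continuous map from $Y$ to a compact metric space extends continuously to $X$. In particular $V=\pi^*TM\subset Y\times\IR^N$ extends to $X$. Let $BV$ be its bundle of balls of radius $4r$.

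In normal coordinates, $G$ is built from the projection onto $E$, from $e$ and the cut-offs, and from $a^h$, which is determined by its values for bounded $\xi$. These data are Lipschitz in $y$ with values in bounded sets of smooth functions on compact domains. Such sets are precompact, so the data extend to $X$. Thus $G$ extends to a family $\bar G$ as in Theorem~\ref{thm:AS}.

The index of $\bar G$ is also given by \eqref{eq:q}, now in the compact operators on the Hilbert $C(X)$-module $\mathcal E$ of continuous families of $L^2$-sections over $BV$. Through the normal coordinates, an element of $\mathcal E$ gives a bounded, uniformly continuous function on $Y$ with values in the $L^2$-sections over $M$. This is clear for bounded smooth families of compact support, and those are dense. We get a homomorphism $\mathfrak K(\mathcal E)\to\cJ$ which carries the index of $\bar G$ to $\Ind G$. It sends the projection onto a vector bundle over $X$ to a family of finite rank projections describing the same bundle over $Y$. Hence $I(P)$ is the Chern--Weil character of
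\[\ind\bar G\in K^0(X)=K_0(\Cb(Y)).\]

\emph{Step 3: Chern--Weil theory.} Consider the bounded smooth functions on $T^*BV|_Y$ which are supported in a compact subset of $T^*BV$. They form a dense subalgebra of $C_0(T^*BV)$ that is closed under holomorphic functional calculus. So identities in $K^0(T^*BV)$ give identities of Chern forms, up to differentials of bounded forms with such supports.

The symbol of $\bar G$ is \eqref{eq:G} with $a^h$ in place of $T$. This is the usual formula for the product of $[e,e_\infty;\psi]$ and $\sigma_P$. Theorem~\ref{thm:AS} therefore gives, in the sense just described,
\[\Theta\wedge\ch\sigma_P=I(P)\wedge\ch\lambda_V.\]
Multiply by $(-1)^m\Td(V\otimes\IC)$ and integrate over the fibres of $T^*BV$.

On the right we get $I(P)$. Indeed, the fibre integral of $(-1)^m\ch\lambda_V\wedge\Td(V\otimes\IC)$ is cohomologous to $1$ on the Grassmannian \cite[\S2]{AS3}, and this relation pulls back along the bounded map $y\mapsto V_y$. On the left, the differential of $\exp$ is a bounded isomorphism between the pull-backs of $V$ and of $TM$ to $BV|_Y$. So we may replace $\Td(V\otimes\IC)$ by $\Td(TM\otimes\IC)$, and we get $C_P(\Theta)$.
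\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:detect} the map $\tilde\alpha$ is a left inverse of $\beta$. Applying $\pi_\flat$ to Proposition~\ref{prop:connes} gives the first property. Lemma~\ref{lem:order0} provides a summable representative of $[P]$, and Propositions~\ref{prop:family} and~\ref{prop:detect} give
\[\Ch[P]=\pi_\flat I(P)=\pi_\flat\big(C_P(\Theta)\big)=\tilde\alpha(\beta C_P)=[C_P].\qedhere\]
\end{proof}

\subsection{Index pairings on amenable manifolds}\label{sec:amenable}

Let $(M_j)_j$ be a F{\o}lner sequence, so that $\vol B_L(\partial M_j)/\vol M_j\to0$ for all $L$. Write $\cA[\Gamma]$ for the algebra of $\Gamma\times\Gamma$ matrices of finite propagation whose entries lie in a bounded subset of $\cA$. A cochain $\tau$ on $\cA$ gives a cochain on $\cA[\Gamma]$ by
\[\tau^\theta(b^0,\dots,b^n)=\LIM_j\frac1{\vol M_j}\sum_{\gamma_0\in \Gamma\cap M_j}\ \sum_{\gamma_1,\dots,\gamma_n}\tau\big(b^0_{\gamma_0\gamma_1},\dots,b^n_{\gamma_n\gamma_0}\big).\]
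By the F{\o}lner condition it does not matter which index is required to lie in $M_j$. So $\tau\mapsto\tau^\theta$ preserves cyclicity and commutes with $b$ and $S$. The trace $\theta$, normalized by volume as in \cite{Roe}, is $\Tr^\theta$.

\begin{proof}[Proof of Corollary~\ref{corB}]
We may assume that $u$ is a bounded projection or unitary matrix. Then $u\cap[P]$ is represented by the compression $u\Op(a)u$, respectively by the Toeplitz operator $1+\Op(a_+)(u-1)$. In both cases it is the class of $\Op(a')$ for a graded symbol $a'$ representing $u\cdot\sigma_P$. By Lemma~\ref{lem:order0} this is $[P']$ for a symmetric operator $P'$ with symbol $\langle\xi\rangle a'$, and $\ind(P')=\ch(u)\wedge\ind(P)$. So we may assume that $u=1$ and that $P$ is graded.

Let $T$ be a summable representative of $[P]$. Since $\beta$ is bijective, Theorem~\ref{thmA} says that $\ch T=\beta(C_P)$ in $\HP^0(A)$. As in the covering index theorem of \cite{CM}, we pair both sides with the Mishchenko idempotent $\varpi=(\varphi_\gamma\varphi_{\gamma'})\in A[\Gamma]$.

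The operator $\varpi T\varpi$ is unitarily equivalent to the finite propagation truncation $\sum_\gamma\varphi_\gamma T\varphi_\gamma$, whose index is $\mu_u[T]$ by definition. We have $\varpi-(\varpi T\varpi)^2=-\varpi[T,\varpi]^2$. So Calder\'on's formula for the trace of an index \cite{Co85} gives, for large $k$,
\[\theta(\mu_u[T])=\Str^\theta\big((\varpi-(\varpi T\varpi)^2)^k\big)=(-1)^k\Str^\theta\big(\varpi[T,\varpi]^{2k}\big)=\langle\varpi,(\ch T)^\theta\rangle.\]
On the other side $\varpi\,d\varpi\wedge d\varpi=0$, because $\sum\varphi_\gamma\,d\varphi_\gamma=0$ and $d\varphi_\gamma\wedge d\varphi_\gamma=0$. Hence only the degree zero part of $C_P$ contributes, and
\[\langle\varpi,(\beta C_P)^\theta\rangle=\LIM_j\frac1{\vol M_j}\sum_{\gamma\in\Gamma\cap M_j}\int_M\varphi_\gamma^2\ind(P)=\LIM_j\frac1{\vol M_j}\int_{M_j}\ind(P).\qedhere\]
\end{proof}

\section{Final remarks and an open question}

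The map $\Ch$ is defined on all uniform Fredholm modules, with no summability assumption. This is why its invariance under homotopies needs no separate argument. By Lemma~\ref{lem:order0}, the summability hypothesis of \cite[Theorem 4.3]{En18} always holds for operators of positive order.

The Bott family has to be centred at every point of $M$, and we used that all small balls are Euclidean. Lyko \cite{Ly} has developed relative uniform $K$-homology and boundary conditions for manifolds of bounded geometry with boundary, which suggests the following problem.

\begin{question}
Can a family of test classes on balls and half-balls be used in the same way to prove a local index formula for uniformly elliptic boundary value problems?
\end{question}

\begin{thebibliography}{En19}
\small
\bibitem[At]{At} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford 19 (1968), 113--140.
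\bibitem[AS1]{AS1} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators I}, Ann. of Math. 87 (1968), 484--530.
\bibitem[AS3]{AS3} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.
\bibitem[AS4]{AS4} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators IV}, Ann. of Math. 93 (1971), 119--138.
\bibitem[Co85]{Co85} A.~Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985).
\bibitem[Co94]{Co94} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
\bibitem[CM]{CM} A.~Connes and H.~Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology 29 (1990), 345--388.
\bibitem[En15]{En15} A.~Engel, \emph{Index theory of uniform pseudodifferential operators}, arXiv:1502.00494.
\bibitem[En18]{En18} A.~Engel, \emph{Index theorems for uniformly elliptic operators}, arXiv:1806.02035.
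\bibitem[En19]{En19} A.~Engel, \emph{Uniform $K$-theory, and Poincar\'e duality for uniform $K$-homology}, arXiv:1808.07911.
\bibitem[EL]{EL} A.~Engel and M.~Ludewig, \emph{Transgressing the algebraic coarse character map}, arXiv:2507.10816.
\bibitem[HR]{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.
\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem[Ka]{Ka} M.~Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque 149 (1987).
\bibitem[Kas]{Kas} G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.
\bibitem[Ko]{Ko} Yu.~A. Kordyukov, \emph{$L^p$-theory of elliptic differential operators on manifolds of bounded geometry}, Acta Appl. Math. 23 (1991), 223--260.
\bibitem[Ly]{Ly} M.~Lyko, \emph{Uniformly elliptic boundary value problems}, arXiv:2602.22748.
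\bibitem[MW]{MW} H.~Moscovici and F.-B. Wu, \emph{Localization of topological Pontryagin classes via finite propagation speed}, Geom. Funct. Anal. 4 (1994), 52--92.
\bibitem[Ni]{Ni} V.~Nistor, \emph{A bivariant Chern character for $p$-summable quasihomomorphisms}, $K$-Theory 5 (1991), 193--211.
\bibitem[Roe]{Roe} J.~Roe, \emph{An index theorem on open manifolds I}, J. Differential Geom. 27 (1988), 87--113.
\bibitem[Se]{Se} R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967), 288--307.
\bibitem[Sh]{Sh} M.~A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque 207 (1992), 35--108.
\bibitem[\v{S}p]{Sp} J.~\v{S}pakula, \emph{Uniform $K$-homology theory}, J. Funct. Anal. 257 (2009), 88--121.
\end{thebibliography}

\end{document}
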